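\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\Zh}{\hat{\mathbb{Z}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\KO}{\operatorname{K_0}}
\newcommand{\Mot}{\mathrm{Mot}}
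\newcommand{\Var}{\mathrm{Var}}

\title{Motives for bounded PAC fields: existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Halupczok attached virtual Chow motives to the definable sets of
pseudo algebraically closed fields with pro-cyclic Galois group, and asked
whether his map is unique. We prove that it is, once the classes $\LL^d-1$
are inverted. The same existence and uniqueness hold for every small projective
Galois group with the embedding property, in particular for free pro-finite
groups of finite rank.

More generally, for an arbitrary small projective Galois group $\Gamma$ we
construct one such map for each homomorphism $\Gamma\to\Zh$, allowing algebraic
coefficients, and show that there are no others with values in a domain over the
localized ring.
\end{abstract}

\maketitle

\tableofcontents

\section{Preliminaries}

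\subsection{Introduction}

A set defined by a ring formula is rarely a variety, but it may still have a
motive. For the theory of pseudo-finite fields of characteristic zero this was
shown by Denef and Loeser \cite{DL,DL2}; a relative version is due to Nicaise
\cite{Ni}. Halupczok \cite[Theorem~1.1]{Ha} extended the construction to
pseudo algebraically closed (PAC) fields with Galois group
$\prod_{p\in P}\Z_p$, for any set $P$ of primes. His map $\chi_c$ satisfies a
simple normalization, recalled as $(*)$ below. He proved that $(*)$
characterizes it when the Galois group is $\Zh$.

Among the problems left open in \cite[Section~5]{Ha} are the following three.
Does $(*)$ characterize $\chi_c$ for the other pro-cyclic groups? Are there
motives for larger Galois groups? How much of the Grothendieck ring of definable
sets is seen by $\chi_c$ and its twists by endomorphisms of the Galois group?
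The second question was expected to have a negative answer. There is no measure for
the group $\Zh*\Zh$ \cite{Ha0}, and it was suggested that the Grothendieck ring
might even be trivial in that case.

We study these questions for all bounded PAC fields of characteristic zero.
Motives always exist, if algebraic coefficients are allowed, and they all come
from pro-cyclic quotients of the Galois group (Theorem~\ref{thm:all}).
For groups with the embedding property, $(*)$ singles out one map, which has
rational coefficients (Theorem~\ref{thm:main}), and we determine the whole
Grothendieck ring relative to that of varieties (Theorem~\ref{thm:ring}).

There is one reservation. These uniqueness statements hold after inverting the
classes $\LL^d-1$, where $\LL$ is the Lefschetz motive. This loses nothing for
homological or numerical motives. For Chow motives it conjecturally loses
nothing, but we cannot prove that.

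The method is to count points in the definably closed subfields $F$ of a model.
The Galois groups of such subfields were studied by Beyarslan with Hrushovski
\cite{BH} and with Chatzidakis \cite{BC}; the second paper uses Koenigsmann's
theorem \cite{Ko} to relate them to valuations. We need only Kummer theory.
If $\Gal(F)$ is too large, a certain isogeny of tori has a cokernel of bounded
size on $F$-points, and this forces a polynomial equation for $\LL$.
The idea of restricting Galois groups by comparing kernels and cokernels is
familiar from the theory of Euler characteristics and measures
\cite{KS,Ha0}. There a Fubini property is assumed. We assume none, and use
Burnside's marks in its place.

\subsection{The results in detail}

Throughout, $k$ is a field of characteristic zero and $\Gamma$ is a projective
pro-finite group which is \emph{small}: it has finitely many open subgroups of
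each index. Homomorphisms of pro-finite groups are continuous. The PAC fields
containing $k$ with absolute Galois group $\Gamma$ form an elementary class,
whose theory we call $T$. Definable means definable over $k$, uniformly in all
models of $T$, and $\KO(T)$ is the Grothendieck ring of definable sets.
Varieties are reduced and quasi-projective over $k$. We write $\tilde F$ for the
algebraic closure of a field $F$, and $\Gal(F)$ for its absolute Galois group.

Let $P$ be the set of primes $p$ such that $\Z/p$ is a quotient of $\Gamma$, and
put $\Z_P=\prod_{p\in P}\Z_p\subset\Zh$. Every homomorphism $\Gamma\to\Zh$ has
image in $\Z_P$. By projectivity, some homomorphism has image equal to $\Z_P$.

We use Chow motives with coefficients in $\Q$ or $\Qb$, and put
\[
\cR=\KO(\Mot_k)\otimes\Q,\qquad \bar\cR=\KO(\Mot_{k,\Qb})\otimes\Qb .
\]
The class $\LL$ is invertible in these rings. Inverting $\LL^d-1$ for all
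$d\ge1$ gives rings $\cM$ and $\bar\cM$. The same classes are inverted in
arithmetic motivic integration \cite[Section~8]{DL2}.

Let $R$ be an $\cR$-algebra. A \emph{motivic map} is a ring homomorphism
$\mu\colon\KO(T)\to R$ which agrees on varieties with the usual map
$\chi_c\colon\KO(\Var_k)\to\cR$. For a Galois cover $V\to W$ with group $G$, let
$X(V,\{1\})$ be the definable set whose points in a model $K$ form the image of
$V(K)$ in $W(K)$. We call $\mu$ \emph{normalized} if
\[
(*)\qquad \mu(X(V,\{1\}))=\frac1{|G|}\chi_c(V)
\]
whenever all prime factors of $|G|$ lie in $P$.

Recall that $\Gamma$ has the \emph{embedding property} if, for every finite
quotient $B$ of $\Gamma$ and every epimorphism $B\to A$, each epimorphism
$\Gamma\to A$ lifts to an epimorphism $\Gamma\to B$. Examples are the groups
$\Z_P$ and the free pro-finite and free pro-$p$ groups of finite rank.

\begin{thm}\label{thm:main}
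Suppose that $\Gamma$ has the embedding property. Then there is a normalized
motivic map $\chi_c\colon\KO(T)\to\cR$. If $R$ is an $\cR$-algebra in which no
$\LL^d-1$ is a zero divisor, then $\chi_c$ induces the only normalized motivic
map with values in $R$.

For uniqueness it suffices to impose $(*)$ on one cover for each $p\in P$: the
complement of the diagonal in $\A^p$, with $\Z/p$ acting by cyclic shifts.
\end{thm}

For $\Gamma=\Z_P$ the map is the one of \cite{Ha}, and uniqueness is the new
assertion. For $\Gamma=\Zh*\Zh$ existence is new as well; in particular
$\KO(T)\neq0$.

One can take for $R$ the rational Grothendieck ring of homological or of
numerical motives. These categories are Krull--Schmidt, and the Tate twist
permutes their indecomposable objects freely, since $\Hom(M,M(j))=0$ for large
$|j|$. So their Grothendieck groups are free over $\Z[\LL^{\pm1}]$. If Chow
motives are finite-dimensional in Kimura's sense, then homologically trivial
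endomorphisms are nilpotent \cite{Ki}, the Grothendieck rings of Chow and
homological motives coincide, and one can take $R=\cR$.

We now drop the embedding property. Call $\varphi\colon\Gamma\to\Zh$
\emph{rational} if for every $u\in\Zh^\times$ there is a
$\tau\in\Aut(\Gamma)$ with $u\varphi=\varphi\circ\tau$. Under the embedding
property every $\varphi$ is rational (Lemma~\ref{lem:aut}).

\begin{thm}\label{thm:all}
Let $\Gamma$ be any small projective group.
\begin{enumerate}
\item Each $\varphi\colon\Gamma\to\Zh$ defines a motivic map
$\chi_\varphi\colon\KO(T)\to\bar\cR$, given by formula \eqref{eq:chi} below.
It is normalized if and only if $\varphi(\Gamma)=\Z_P$. If $\varphi$ is
rational, the same formula defines a motivic map with values in $\cR$.
\item If an $\bar\cM$-algebra $R$ is an integral domain, then every motivic map
with values in $R$ is induced by some $\chi_\varphi$.
\item Suppose that $k$ contains all roots of unity. Then a normalized motivic
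map with values in $\cR$ exists if and only if there is a rational $\varphi$
with image $\Z_P$.
\end{enumerate}
\end{thm}

Both halves of Theorem~\ref{thm:main} can fail without the embedding property.
For $\Gamma=\Z_7\rtimes\Z_3$ with non-trivial action, $P=\{3\}$ and all
automorphisms act trivially on the quotient $\Z/3$. So over $k=\mathbb{C}$ there
is no normalized motivic map to $\cR$. Next let $\Gamma=\Z_3\rtimes\langle
a,b\rangle$, where $\langle a,b\rangle$ is free pro-$2$, $a$ acts by $-1$ and
$b$ acts trivially. The two coordinate maps $\Gamma\to\Z_2$ are rational, and
their reductions modulo $2$ are not related by an automorphism. They give two
different normalized maps, by Lemma~\ref{lem:idem}.

Theorem~\ref{thm:main} will be deduced from a computation of the ring
\[
\cK:=\KO(T)\otimes_{\KO(\Var_k)}\cM .
\]

\begin{thm}\label{thm:ring}
Suppose that every $\varphi\colon\Gamma\to\Zh$ is rational. Then
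$x\mapsto(\varphi\mapsto\chi_\varphi(x))$ is an isomorphism from $\cK$ onto the
ring of locally constant, $\Aut(\Gamma)$-invariant functions
$\Hom(\Gamma,\Zh)\to\cM$.
\end{thm}

For $\Gamma=\Z_P$, let $\theta_n$ be the endomorphism of $\KO(T)$ attached to
$\gamma\mapsto n\gamma$ in \cite[Section~4.2]{Ha}. Then $\chi_c\circ\theta_n$ is
the map $\chi_\varphi$ for $\varphi(\gamma)=n\gamma$, and these $\varphi$ are
dense. So two definable sets have the same class in $\cK$ if and only if all
the maps $\chi_c\circ\theta_n$ take the same value on them in $\cM$. This gives
one precise answer to the problem in \cite[Section~5.5]{Ha}.

Finally, a further axiom makes the localization unnecessary.

\begin{prop}\label{prop:exact}
Suppose that $\Gamma$ has the embedding property. Then $\chi_c$ is the only
normalized motivic map $\mu\colon\KO(T)\to\cR$ such that
$\sum_H r_H\,\mu(X\times_W V/H)=0$ for every Galois cover $V\to W$ with group
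$G$, every definable $X\subset W$, and every relation
$\sum_H r_H\Ind_H^G1=0$ with $r_H\in\Q$. If $P$ contains all primes, this extra
condition can be omitted.
\end{prop}

Section~\ref{sect:gal} describes the definable sets, and
Section~\ref{sect:exist} constructs the maps $\chi_\varphi$.
Section~\ref{sect:dcl} contains the main technical result,
Proposition~\ref{prop:tame}. The remaining statements are proved in
Section~\ref{sect:proof}, and Section~\ref{sect:open} lists some open problems.

\section{Galois covers and quantifier elimination}\label{sect:gal}

\subsection{Artin symbols and colorings}

By a \emph{Galois cover} we mean a torsor $V\to W$ under a finite group $G$
acting on the right. We do not require $V$ to be integral or normal. This does
not change the meaning of $(*)$, as one sees by stratifying $W$ and passing to a
component of $V$.

Let $F\supset k$ be a field, $w\in W(F)$, and $v\in V(\tilde F)$ a point above
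$w$. The rule $\sigma(v)=v.\rho_v(\sigma)$ defines a homomorphism
$\rho_v\colon\Gal(F)\to G$. Its image $\Dec_F(w)$ depends only on $w$, up to
conjugacy. If $F=K$ is a model of $T$, we identify $\Gal(K)$ with $\Gamma$ and
obtain an element of the finite set $\Hom(\Gamma,G)$. The group
$G\times\Aut(\Gamma)$ acts on this set by conjugation and composition, and the
orbit of $\rho_v$ is independent of all choices.

\begin{defn}
This orbit is the \emph{Artin symbol} $\Ar(w)$. A \emph{coloring} is a union $C$
of orbits in $\Hom(\Gamma,G)$. We put
$X(V,C)(K)=\{w\in W(K)\mid\Ar(w)\subset C\}$.
\end{defn}

Let $\Gamma_n$ be the quotient of $\Gamma$ by the intersection of all open normal
subgroups of index at most $n$. It is finite, every epimorphism
$\Gamma\to\Gamma_n$ has the same kernel, and
$\Aut(\Gamma)=\varprojlim\Aut(\Gamma_n)$. Hence, for given $G$ and large $n$, the
groups $\Aut(\Gamma)$ and $\Aut(\Gamma_n)$ have the same orbits on
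$\Hom(\Gamma,G)=\Hom(\Gamma_n,G)$.

\begin{lem}\label{lem:aut}
If $\Gamma$ has the embedding property, then two homomorphisms from $\Gamma$ to a
finite group, or to $\Zh$, with the same image differ by an automorphism of
$\Gamma$.
\end{lem}

\begin{proof}
Let $\rho,\rho'$ have the same finite image $Q$, and let $n$ be large. Regard
$\rho'$ as an epimorphism $\Gamma_n\to Q$ and lift $\rho$ along it to an
epimorphism $\Gamma\to\Gamma_n$. The lift induces an automorphism of $\Gamma_n$
relating $\rho$ and $\rho'$. The case of $\Zh$ follows because $\Aut(\Gamma)$ is
compact.
\end{proof}

So in that case a coloring amounts to a set of subgroups of $G$, as in
\cite{FJ} and \cite{Ha}.

\subsection{Quantifier elimination}

We use three facts on PAC fields of characteristic zero.
\begin{enumerate}
\item[(F1)] For every field $F\supset k$ and every $\rho\colon\Gamma\to\Gal(F)$,
there are a model $K\supset F$ of $T$ and an identification $\Gal(K)=\Gamma$
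under which $\rho$ is the restriction map. (Apply \cite[Theorem~23.1.1]{FJ} to
the fixed field of $\rho(\Gamma)$.)
\item[(F2)] Two PAC fields containing $F$ are elementarily equivalent over $F$ if
there is an isomorphism of their Galois groups commuting with the restriction
maps to $\Gal(F)$ \cite[Theorem~20.3.3]{FJ}.
\item[(F3)] In a PAC field, an element which is model-theoretically algebraic
over a subfield is algebraic over it in the usual sense \cite{CH}.
\end{enumerate}
The following form of quantifier elimination is a standard consequence of (F2).

\begin{lem}\label{lem:qe}
The sets $X(V,C)$ are definable. Every definable subset of a variety $W$ is a
finite union of sets $X(V_i,C_i)$, for Galois covers of pairwise disjoint
locally closed subvarieties of $W$.
\end{lem}

\begin{proof}
For large $n$, a point $w$ lies in $X(V,C)(K)$ if and only if there are a Galois
extension $L/K$, an isomorphism $\Gal(L/K)\cong\Gamma_n$ and a point
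$v\in V(L)$ above $w$ with $\rho_v\in C$. This is a first order condition.

The unions in the statement form a Boolean algebra, as one sees by intersecting
strata and taking fiber products of covers. By compactness it suffices to show
that points $w\in W(K)$ and $w'\in W(K')$ lying in the same members of this
algebra have the same type. They have the same Zariski locus, so we may identify
$k(w)$ and $k(w')$ with one field $F$. Every finite Galois extension of $F$
spreads out to a Galois cover. Thus the two restriction maps $\Gamma\to\Gal(F)$
agree in each finite quotient of $\Gal(F)$ up to the action of
$\Gal(F)\times\Aut(\Gamma)$. This group is compact, so one element works for all
quotients, and (F2) applies.
\end{proof}

\section{Existence of $\chi_\varphi$}\label{sect:exist}

This section follows the pattern of \cite{DL}, \cite{Ni} and \cite{Ha}.

\subsection{Motives of central functions}

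We recall the construction of del Ba\~no Rollin and Navarro Aznar
\cite[Theorem~6.1]{BN}; see also \cite[Section~3.1]{DL} and
\cite[Section~7]{Ni}. A function $G\to\Q$ is \emph{$\Q$-central} if its value at
$g$ depends only on the conjugacy class of $\langle g\rangle$.

\begin{lem}\label{lem:mot}
For $G$-varieties $V$ and central functions $\alpha\colon G\to\Qb$ there are
classes $\chi_c(V,\alpha)\in\bar\cR$, additive in $V$ and linear in $\alpha$,
with the following properties.
\begin{enumerate}
\item If $V$ is smooth and projective and $\alpha$ is the character of a
representation $\Lambda$, then $\chi_c(V,\alpha)=[(h(V)\otimes\Lambda^\vee)^G]$.
\item For a homomorphism $\lambda\colon G'\to G$ and a $G'$-variety $V'$, we have
$\chi_c(V'\times^{G'}G,\alpha)=\chi_c(V',\alpha\circ\lambda)$.
\item For $H\subset G$ and $\alpha$ central on $H$, we have
$\chi_c(V,\Ind_H^G\alpha)=\chi_c(V,\alpha)$.
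\item $\chi_c(V\times V',\alpha\boxtimes\alpha')=\chi_c(V,\alpha)\chi_c(V',\alpha')$.
\end{enumerate}
For $\Q$-central functions the same holds with values in $\cR$.
\end{lem}

In particular, $\chi_c(V,\Ind_H^G1)=\chi_c(V/H)$.

Consider triples $(F,\sigma,w)$, where $F\supset k$ is a field, $\sigma$ is a
topological generator of $\Gal(F)$, and $w\in W(F)$. An \emph{Artin function} on
$W$ is a function $f$ of such triples which, on each piece $W_i$ of some
stratification of $W$, has the form $\alpha_i(\rho_v(\sigma))$ for a Galois cover
$V_i\to W_i$ and a central function $\alpha_i$. Put
$I(f)=\sum_i\chi_c(V_i,\alpha_i)$. For a quasi-finite morphism
$\pi\colon W'\to W$, let $\pi_!$ denote summation over the $F$-points of the
fibers.

\begin{lem}\label{lem:artin}
The class $I(f)$ depends only on $f$. It is linear in $f$ and multiplicative for
exterior products. The operation $\pi_!$ preserves Artin functions, and
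$I(\pi_!f)=I(f)$.
\end{lem}

\begin{proof}
By additivity and Noetherian induction, we may take $W$ integral and shrink it
freely. By Lemma~\ref{lem:mot}(2), two presentations of $f$ can be pulled back to
a single integral cover $V\to W$. Every element of its group is $\rho_v(\sigma)$
for some triple over the generic point, so the two central functions are equal.
Linearity follows in the same way, and multiplicativity is
Lemma~\ref{lem:mot}(4). For the last statement we may assume that $\pi$ is
$V/H\to V/G$ and that $f$ is given by a central function $\alpha$ on $H$. Then
$\pi_!f$ is given by $\Ind_H^G\alpha$, and Lemma~\ref{lem:mot}(3) applies.
\end{proof}

\subsection{The construction}

Fix $\varphi\colon\Gamma\to\Zh$. For $g\in G$ let
$g^\varphi\in\Hom(\Gamma,G)$ be the map $\gamma\mapsto g^{\varphi(\gamma)}$. We
claim that
\begin{equation}\label{eq:chi}
\chi_\varphi(X(V,C))=\chi_c(V,\alpha_{\varphi,C}),\qquad
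\alpha_{\varphi,C}(g)=\begin{cases}1&\text{if }g^\varphi\in C,\\0&\text{otherwise,}\end{cases}
\end{equation}
defines a motivic map.

\begin{proof}[Proof of Theorem~\ref{thm:all}(1)]
Given $(F,\sigma)$, choose by (F1) a model $K\supset F$ such that
$\gamma\in\Gamma$ acts on $\tilde F$ as $\sigma^{\varphi(\gamma)}$. For a
definable set $X\subset W$, let $X^\varphi(F,\sigma,w)$ be $1$ if $w\in X(K)$
and $0$ otherwise. If $\sigma(v)=v.g$, then $\Gamma$ acts on $v$ through
$g^\varphi$. So for $X=X(V,C)$ this function is given by $\alpha_{\varphi,C}$.
By Lemma~\ref{lem:qe}, $X^\varphi$ is always an Artin function and does not
depend on $K$. Put $\chi_\varphi(X)=I(X^\varphi)$. This is compatible with
disjoint unions and products, and equals $\chi_c$ on varieties.

For invariance under definable bijections we pass to the graph. So let a
projection $\pi\colon\A^{r+r'}\to\A^r$ map a definable set $Y$ bijectively onto
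$X$. By (F3) and compactness, $Y$ lies in a finite disjoint union of subvarieties
on which $\pi$ is quasi-finite. Let $x\in X(K)\cap F^r$, and let $(x,y)$ be its
preimage in $Y(K)$. Then $y$ is algebraic over $F$. Since $\sigma$ commutes with
the action of $\Gamma$ on $\tilde F$, the point $(x,\sigma y)$ is $K$-rational
and has the same Artin symbols as $(x,y)$. Hence it lies in $Y(K)$, and
$\sigma y=y$. This proves $\pi_!Y^\varphi=X^\varphi$, so
$\chi_\varphi(Y)=\chi_\varphi(X)$.

If $\varphi(\Gamma)=\Z_P$ and all prime factors of $|G|$ lie in $P$, then
$g^\varphi$ is trivial only for $g=1$. So
$\alpha_{\varphi,\{1\}}=\frac1{|G|}\Ind_1^G1$, which gives $(*)$. Otherwise
$\varphi\equiv0$ modulo some $p\in P$. For a $\Z/p$-cover we then get
$\chi_\varphi(X(V,\{1\}))=\chi_c(V/G)$, and this violates $(*)$ for the cover in
Theorem~\ref{thm:main}, by \eqref{eq:U} below.

If $\varphi$ is rational, all the central functions which occur are
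$\Q$-central, and the argument takes place in $\cR$.
\end{proof}

\section{Definably closed subfields}\label{sect:dcl}

\subsection{Counting functions}

A \emph{pair} $(K,F)$ consists of a model $K$ of $T$ and a definably closed
subfield $F$. The field $M=K\cap\tilde F$ is Galois over $F$, because the
symmetric functions of the model-theoretic conjugates of an element of $M$ lie in
$F$. Thus $\Gal(M)$, the image of $\Gal(K)$, is normal in $\Gal(F)$. For a
definable set $X$, write $X(F)$ for the points of $X(K)$ with coordinates in $F$.
Definable maps preserve such points.

Let $\pi\colon X\to Y$ be a definable map with finite fibers. For a pair $(K,F)$
and $y\in Y(F)$, put
\[
\#_X(K,F,y)=|\{x\in X(F)\mid\pi(x)=y\}| .
\]
A \emph{counting function} on $Y$ is a $\Q$-linear combination of such functions.

\begin{lem}\label{lem:marks}
For a counting function $f=\sum r_i\#_{X_i}$, the class $\int f:=\sum r_i[X_i]$
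in $\KO(T)\otimes\Q$ depends only on $f$.
\end{lem}

\begin{proof}
After clearing denominators and forming disjoint unions, we have to show that
$\#_X=\#_{X'}$ implies $[X]=[X']$. Let $K$ be a sufficiently saturated and
homogeneous model and $y\in Y(K)$. The group $\Aut(K/y)$ acts on the fibers $X_y$
and $X'_y$ through a finite quotient $D$. For $H\subset D$, the fixed field $F$
of the preimage of $H$ is definably closed, and $X_y(F)=X_y^H$. So every subgroup
of $D$ has equally many fixed points in $X_y$ and in $X'_y$. By Burnside's
theorem on marks there is an equivariant bijection $X_y\to X'_y$. It is finite and
invariant, hence definable over $y$. By compactness these bijections patch to a
definable bijection $X\to X'$.
\end{proof}

The following properties are immediate from the definitions.
\begin{enumerate}
\item[(C1)] Counting functions form a $\Q$-algebra, stable under pull-back along
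definable maps, which contains the indicator functions of definable subsets.
Each of them takes finitely many values, so its composition with any function
$\Q\to\Q$ is again a counting function.
\item[(C2)] If $\pi$ has finite fibers, summation $\pi_!$ over the $F$-points of
the fibers preserves counting functions, and $\int\pi_!f=\int f$. Moreover
$\int f\boxtimes f'=\int f\cdot\int f'$.
\item[(C3)] The value $f(K,F,y)$ does not change when $F$ is replaced by
$F\cap\acl(y)$.
\item[(C4)] Pairs form an elementary class in the language with a predicate for
$F$, and the level sets of $f$ are definable in that language.
\end{enumerate}
From now on we regard $\int f$ as an element of $\cK$.

\begin{lem}\label{lem:dec}
Let $V\to W$ be a Galois cover with group $G$, and $\beta$ a
conjugation-invariant rational function on the set of subgroups of $G$. Then
$\beta(\Dec_F(w))$ is a counting function on $W$, with integral
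$\chi_c(V,g\mapsto\beta(\langle g\rangle))$.
\end{lem}

\begin{proof}
The functions $H\mapsto|(G/H')^H|$, for $H'\subset G$, span the space of all
$\beta$. For such a function we obtain $\#_{V/H'}$, whose integral is
$\chi_c(V/H')=\chi_c(V,\Ind_{H'}^G1)$.
\end{proof}

\subsection{Bicyclic extensions}

Let $p$ be a prime. A \emph{test family} of rank $d$ consists of an affine
variety $S$, an \'etale $k[S]$-algebra which is free of rank $d$, and units
$\xi,a,c$ of this algebra, where $\xi$ is a root of the cyclotomic polynomial
$\Phi_{4p}$. For $s\in S(F)$ let $F_s$ be the fiber of the algebra, and put
\[
L_s=F_s[y,z]/(y^p-a,\,z^p-c).
\]
We call $s$ \emph{wild} for the pair $(K,F)$ if $L_s$ is a field and $c$ is not a
$p$-th power in $K\otimes_FF_s$. The indicator function of wildness is a counting
function: the first condition says that $L_s$ has exactly two idempotents, and
the second is definable.

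Let $E_0,\dots,E_p\subset L_s$ be the fixed algebras of the $p+1$ subgroups of
order $p$ of the Kummer group $(\Z/p)^2$. Each is generated over $F_s$ by a
monomial in $y$ and $z$. Quotients of Weil restrictions of $\mathbb{G}_m$ give
tori $\bT$ and $\bT'$ over $S$, and multiplication gives a homomorphism
$m\colon\bT'\to\bT$. By Hilbert's Theorem~90, on $F$-points it is
\[
m\colon\prod_{i=0}^pE_i^\times/F_s^\times\longrightarrow L_s^\times/F_s^\times .
\]

\begin{lem}\label{lem:isog}
The map $m$ has finite fibers. If $s$ is wild, then on $F$-points its kernel has
order $p^{p-1}$ and its cokernel has order at most $B$, where $B$ depends only on
$\Gamma$, $p$ and $d$.
\end{lem}

\begin{proof}
Suppose $\prod x_i\in F_s^\times$, with $x_i\in E_i^\times$. The norm from $L_s$
to $E_i$ sends $x_i$ to $x_i^p$, and sends $x_j$ into $F_s$ for $j\ne i$. Hence
$x_i^p\in F_s^\times$. This holds over any base field, so the kernel of $m$ is
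killed by $p$ and is finite.

Now let $s$ be wild, and write $F'=F_s$ and $L=L_s$. By Kummer theory, the
$p$-torsion subgroups of the groups $E_i^\times/F'^\times$ are the $p+1$ lines in
the group $(\Z/p)^2$ generated by $y$ and $z$. So the kernel of $m$ is the kernel
of a surjection $(\Z/p)^{p+1}\to(\Z/p)^2$.

Put $J=E_0^\times\cdots E_p^\times$. The identity
$x^p=N_{L/F'}(x)^{-1}\prod_iN_{L/E_i}(x)$ shows that $L^{\times p}\subset J$.
Embed $L$ in $\tilde F\subset\tilde K$ in such a way that $c$ is not a $p$-th
power in $KF'$. The field $M'=MF'$ is Galois over $F'$ and does not contain $L$.
So $L\cap M'$ is contained in some $E_i$. Suppose $x\in L^\times$ is a $p$-th
power in $KL$. As $K/M$ is regular, $x$ is a $p$-th power in $M'L$. Since
$\Gal(M'L/L)\cong\Gal(M'/L\cap M')$, the Kummer character of $x$ is the
restriction of the Kummer character of an element of $L\cap M'$. Thus
$x\in E_i^\times L^{\times p}\subset J$. It follows that
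\[
[L^\times:J]\le[(KL)^\times:(KL)^{\times p}].
\]
The right hand side is bounded because $[KL:K]\le dp^2$ and $\Gamma$ is small.
\end{proof}

\begin{prop}\label{prop:wild}
Let $S$ be the base of a test family, $Y\to S$ a definable map, and $f$ a
counting function on $Y$. If $f$ vanishes at all points whose image in $S$ is not
wild, then $\int f=0$ in $\cK$.
\end{prop}

\begin{proof}
(1) We first find a polynomial in $\LL$ which kills $\int f$. Put $q=\LL^d$ and
\[
\ell=1+q+\dots+q^{p^2-1}=\Phi_p(q)\Phi_{p^2}(q),\qquad \ell'=\Phi_p(q)^{p+1}.
\]
For wild $s$, each class in $L_s^\times/F_s^\times$ has a unique representative
whose first non-zero coordinate in the monomial basis is $1$. These
representatives are the $F$-points of a disjoint union of affine spaces of
dimensions $0,d,\dots,(p^2-1)d$. The passage from an invertible representative to
its class is an injective definable map. So by (C2), pulling back a counting
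function supported over wild points along $\bT\to S$ multiplies its integral by
$\ell$. In the same way, pulling back along $\bT'\to S$ multiplies it by $\ell'$.

Define counting functions $f_j$ on $Y\times_S\bT\times_S\dots\times_S\bT$, with
$j$ factors $\bT$, by $f_0=f$ and
\[
f_{j+1}(b,x_1,\dots,x_j,x)=f_j(b,x_1,\dots,x_j)
\Bigl(1-p^{1-p}\sum_{i=1}^j(m_!1)(x/x_i)\Bigr).
\]
By Lemma~\ref{lem:isog}, $f_j$ equals $f(b)$ if $x_1,\dots,x_j$ lie in distinct
cosets of $m(\bT'_s(F))$, and equals $0$ otherwise. Hence $f_{B+1}=0$. On the
other hand, $x\mapsto x/x_i$ is a definable bijection, so (C2) gives
$\int f_{j+1}=(\ell-jp^{1-p}\ell')\int f_j$. Therefore
\begin{equation}\label{eq:kill}
\prod_{j=0}^B(\ell-jp^{1-p}\ell')\cdot\int f=0 .
\end{equation}
Every factor is a non-zero polynomial in $\LL$.

(2) We next vary the test family. Adjoin a $p^n$-th root of $c$ to the algebra,
and take this root as the new element $c$. This gives a test family of rank
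$dp^n$ over the same $S$. Over a field containing $\sqrt{-1}$ in which $c$ is not
a $p$-th power, the polynomial $t^{p^{n+1}}-c$ is irreducible
\cite[VI, Theorem~9.1]{La}. Applying this to $F_s[y]$ and to $KF_s$, we see that
wild points remain wild. So \eqref{eq:kill} also holds with $q=\LL^{dp^n}$, for a
bound $B$ depending on $n$.

(3) Let $h\neq0$ generate the annihilator of $\int f$ in the polynomial ring
$\Q[\LL]$. Suppose that $h$ has a complex root $\lambda$ which is neither zero
nor a root of unity. The numbers $x_n=\lambda^{dp^n}$ are distinct and are not
roots of unity. By (2), the rational function
\[
r=p^{p-1}\,\Phi_{p^2}/\Phi_p^{\,p}
\]
takes a non-negative integer value at each $x_n$. It is not constant, so it
takes each value finitely often, and hence $r(x_n)\to\infty$. Its numerator and
denominator have the same degree, so its only poles on the Riemann sphere are the
primitive $p$-th roots of unity. Thus $x_n$ approaches the set of these roots.
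But then $x_{n+1}=x_n^p$ tends to $1$, a contradiction.

So all roots of $h$ are zero or roots of unity, and $h$ is a unit of $\cM$.
\end{proof}

\subsection{Tame pairs}

Call a pair $(K,F)$ \emph{tame} if, for every prime $p$ dividing the order of
$\Gal(M)$, the Sylow $p$-subgroups of $\Gal(F)$ are pro-cyclic.

\begin{lem}\label{lem:find}
If $F$ is not formally real and $(K,F)$ is not tame, then some test family has a
wild point $s\in S(F)$.
\end{lem}

\begin{proof}
Let $p$ divide the order of $\Gal(M)$, and let $\Pi$ be a Sylow $p$-subgroup of
$\Gal(F)$ which is not pro-cyclic. By the Artin--Schreier theorem $\Pi$ is
torsion-free. A torsion-free pro-$p$ group with an open free subgroup is free
\cite{Se}, so by the Schreier formula no open subgroup of $\Pi$ is pro-cyclic.

As $\Gal(M)$ is normal, $\Pi\cap\Gal(M)$ contains an element $\sigma\ne1$.
Replacing $\sigma$ by a power, we may assume that it fixes a primitive $4p$-th
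root of unity $\xi$. The fixed field $\Omega$ of $\sigma$ has Galois group $\Z_p$,
so some $c\in\Omega$ is not a $p$-th power in $\Omega$. The field
$F_1=\tilde F^{\Pi}(\xi,c)\subset\Omega$ has a Galois group which is pro-$p$ and
not pro-cyclic. So there is an $a\in F_1^\times$ such that $a$ and $c$ are
independent modulo $F_1^{\times p}$.

Put $F'=F(\xi,a,c)$. Then $F'(a^{1/p},c^{1/p})$ has degree $p^2$ over $F'$. Since
$MF'\subset\Omega$ and $K/M$ is regular, $c$ is not a $p$-th power in $KF'$.
Writing $F'=F[t]/(h)$, we obtain a wild point of the test family whose base
parametrizes the monic separable polynomials $h$ of degree $[F':F]$ together with
units $\xi,a,c$ modulo $h$ satisfying $\Phi_{4p}(\xi)=0$.
\end{proof}

\begin{prop}\label{prop:tame}
If a counting function $f$ on $Y$ vanishes for all tame pairs, then $\int f=0$ in
$\cK$.
\end{prop}

\begin{proof}
The projective conic $x^2+y^2+z^2=0$ has motive $1+\LL$, a unit of $\cM$.
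Multiplying $Y$ by this conic, we may assume that $f$ also vanishes whenever $F$
is formally real.

Suppose $f(K,F,y)\ne0$, and put $F_0=F\cap\acl(y)$. By (C3) and
Lemma~\ref{lem:find}, some test family has a point $s\in S(F_0)$ which is wild
for $(K,F_0)$. Since $s\in\acl(y)$, the point $(y,s)$ lies in a definable set
$Y'\subset Y\times S$ whose projection $\pi\colon Y'\to Y$ has finite fibers. Let
$\varepsilon$ be the indicator function of wildness on $Y'$. Then
$\pi_!\varepsilon$ is non-negative, and it is positive at $(K,F,y)$ by (C3).

By (C4) and compactness, finitely many such functions have a sum
$\sum_i\pi_{i!}\varepsilon_i$ which is positive wherever $f\neq0$. By (C1) we can
write $f=\eta\sum_i\pi_{i!}\varepsilon_i$ with a counting function $\eta$. Then
$\int f=\sum_i\int\varepsilon_i\,\pi_i^*\eta$, and every term is zero by
Proposition~\ref{prop:wild}.
\end{proof}

\section{Proofs of the theorems}\label{sect:proof}

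\subsection{Some preliminary lemmas}

For a prime power $p^e>1$, let $U_{p^e}$ be the open subset of $\A^{p^e}$ on which
the cyclic shift action of $\Z/p^e$ is free. Its complement is a linear subspace
of dimension $p^{e-1}$. For $N=\prod p^{e_p}$ put $U_N=\prod U_{p^{e_p}}$, with
its free action of $\Z/N$. A linear action on $\PP^r$ is trivial on the motive,
and $\A^r=\PP^r\smallsetminus\PP^{r-1}$. So Lemma~\ref{lem:mot} gives
\begin{equation}\label{eq:U}
\chi_c(U_N,\alpha)=\Bigl(\frac1N\sum_g\alpha(g)\Bigr)\chi_c(U_N),\qquad
\chi_c(U_N)=\prod_{p\mid N}\bigl(\LL^{p^{e_p}}-\LL^{p^{e_p-1}}\bigr).
\end{equation}
In particular $\chi_c(U_N)$ is a unit of $\cM$.

Let $z_N$ be the indicator function of the condition $\Dec_F(w')=\Z/N$ on the
quotient of $U_N$. By Lemma~\ref{lem:dec} and \eqref{eq:U}, $\int z_N$ is a
positive rational multiple of $\chi_c(U_N)$. For each orbit $\cO$ of
$(\Z/N)^\times\times\Aut(\Gamma)$ on $\Hom(\Gamma,\Z/N)$, let $z_\cO$ be the
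product of $z_N$ with the indicator function of $X(U_N,\cO)$, and put
\[
e_\cO=\Bigl(\int z_N\Bigr)^{-1}\int z_\cO\in\cK .
\]
For fixed $N$, these elements have sum $1$.

A \emph{weight} for a Galois cover $V\to W$ is a function
$\kappa\colon\Hom(\Gamma,G)\to\Q$ invariant under $G\times\Aut(\Gamma)$. It
defines the class $[V,\kappa]=\int\kappa(\Ar(w))$, a linear combination of the
classes of the sets $X(V,C)$. Call $\kappa$ \emph{symmetric} if
$\kappa(\rho^u)=\kappa(\rho)$ whenever $\rho$ has cyclic image and
$u\in\Zh^\times$; here $\rho^u(\gamma)=\rho(\gamma)^u$.

\begin{lem}\label{lem:main}
Let $\kappa$ be symmetric, let the exponent of $G$ divide $N$, and let
$\psi\in\cO$. Then
\[
[V,\kappa]\,e_\cO=c_\cO\,e_\cO,\qquad\text{where }\
c_\cO=\chi_c(V,g\mapsto\kappa(g^\psi))\in\cM .
\]
\end{lem}

Note that $c_\cO$ is the value of $\chi_\varphi$ on $[V,\kappa]$ for every
$\varphi$ whose reduction modulo $N$ lies in $\cO$.

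\begin{proof}
Write the image of $\psi$ as $n\Z/N$ with $n\mid N$. Call an element of a finite
group a \emph{$\varpi$-element} if every prime factor of its order divides $N/n$.
For $H\subset G$, let $Q(H)$ be the set of $n$-th powers of $\varpi$-elements of
$H$. If there is a homomorphism $j\colon n\Z/N\to G$ with image $Q(H)$, put
$\beta(H)=\kappa(j\circ\psi)$; otherwise put $\beta(H)=0$. As $\kappa$ is
symmetric, this depends neither on $j$ nor on $\psi\in\cO$. For
$H=\langle g\rangle$ we have $Q(H)=\langle g^n\rangle$, and so
$\beta(\langle g\rangle)=\kappa(g^\psi)$. By Lemma~\ref{lem:dec} and
Proposition~\ref{prop:tame}, it is now enough to prove that
\[
\kappa(\Ar(w))\,z_\cO(w')=\beta(\Dec_F(w))\,z_\cO(w')
\]
for all tame pairs $(K,F)$ and all $F$-points $w$ and $w'$.

We may assume $z_\cO(w')=1$. Choose points above $w$ and $w'$, and let
$E\subset D\subset G\times\Z/N$ be the images of $\Gal(K)$ and $\Gal(F)$. Then
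$E$ is normal in $D$. The projection $D\to\Z/N$ is onto and maps $E$ onto
$n\Z/N$; let $D_0$ be its kernel. If $p$ divides $|E|$, a Sylow $p$-subgroup of
$D$ is cyclic by tameness. Its order divides $N$ and it maps onto the Sylow
$p$-subgroup of $\Z/N$, so $p\nmid|D_0|$. Therefore $E$ and $D_0$ have coprime
orders, and $E$ maps isomorphically onto $n\Z/N$.

If $x\in D$ is a $\varpi$-element, then $x^n$ lies in $ED_0$, and hence in its
normal Hall subgroup $E$. These powers $x^n$ map onto $n\Z/N$, so they exhaust
$E$. The $\varpi$-elements of $D$ map onto those of $H=\Dec_F(w)$. So the image of
$E$ in $G$ is $Q(H)$. Consequently $\Gamma\to G$ is the composition of an element
of $\cO$ with a homomorphism $n\Z/N\to G$ whose image is $Q(H)$. This gives
$\kappa(\Ar(w))=\beta(H)$.
\end{proof}

\begin{lem}\label{lem:idem}
The value $\chi_\varphi(e_\cO)$ is $1$ if $\varphi$ modulo $N$ lies in $\cO$, and
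$0$ otherwise.
\end{lem}

\begin{proof}
Suppose that $\varphi$ modulo $N$ lies in $\cO'\neq\cO$. Name the two orbits
$\cO_1$ and $\cO_2$ so that the image of $\psi_1\in\cO_1$ is not larger than that
of $\psi_2\in\cO_2$. No multiple of $\psi_1$ lies in $\cO_2$: it would have the
same image as $\psi_1$, and would then lie in $\cO_1$. Take $V=U_N$, and let
$\kappa$ be the indicator function of $\cO_2$. By \eqref{eq:U}, $c_{\cO_1}=0$ and
$c_{\cO_2}$ is a unit. Applying $\chi_\varphi$ to Lemma~\ref{lem:main} gives
$(c_{\cO'}-c_\cO)\chi_\varphi(e_\cO)=0$, so $\chi_\varphi(e_\cO)=0$. The other
case follows since the $e_\cO$ have sum $1$.
\end{proof}

\subsection{The structure of $\cK$}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
By projectivity, every homomorphism $\Gamma\to\Z/N$ lifts to $\Zh$. So every
$\rho\colon\Gamma\to G$ with cyclic image has the form $g^\varphi$. As all
$\varphi$ are rational, all weights are symmetric. By Lemmas~\ref{lem:qe}
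and~\ref{lem:main}, each element of $\cK$ is thus an $\cM$-linear combination of
the $e_\cO$ for a single $N$. By Lemma~\ref{lem:idem}, the $e_\cO$ are mapped to
the indicator functions of the non-empty sets
$\{\varphi\mid\varphi\bmod N\in\cO\}$. These form a basis of the module of
invariant functions which factor through $\Hom(\Gamma,\Z/N)$. Every locally
constant function factors in this way for some $N$.
\end{proof}

\subsection{The uniqueness statement}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:aut}, all $\varphi$ are rational, and those with image $\Z_P$
form one $\Aut(\Gamma)$-orbit. Let $\chi_c$ be $\chi_\varphi$ for $\varphi$ in
this orbit. It is normalized by Theorem~\ref{thm:all}(1).

For uniqueness we may replace $R$ by $R\otimes_\cR\cM$, which contains it. A
motivic map $\mu$ then extends to an $\cM$-algebra homomorphism $\cK\to R$.
Condition $(*)$ for $U_p$ says that it kills
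\[
x_p=p\,[X(U_p,\{1\})]-[U_p].
\]
By \eqref{eq:U}, $\chi_\varphi(x_p)$ is the unit $(p-1)\chi_c(U_p)$ if
$\varphi\equiv0$ modulo $p$, and is zero otherwise. The open and closed sets
$\{\varphi\equiv0\bmod p\}$, for $p\in P$, cover the complement of our orbit. A
locally constant function vanishing on the orbit has compact support, so it is
supported on finitely many of them. By Theorem~\ref{thm:ring}, the $x_p$
therefore generate the kernel of $\chi_c\colon\cK\to\cM$. Hence $\mu=\chi_c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
The map $\chi_c=\chi_\varphi$ satisfies the extra condition by
Lemma~\ref{lem:artin}: the push-forward of $(X\times_WV/H)^\varphi$ is the product
of $X^\varphi$ with the Artin function given by $\Ind_H^G1$.

For uniqueness we view colorings as sets of subgroups. Suppose first that all
prime factors of $|G|$ lie in $P$. We use the argument of
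\cite[Section~3.3]{Ha}. The set colored by the conjugacy class of $Q$ is in
definable bijection with the set $X'$ colored by $\{Q\}$ for the cover
$V\to V/N_G(Q)$. The set $X(V/Q,\{1\})\subset V/N_G(Q)$ is the disjoint union of
$X'$ and of sets colored by proper subgroups of $Q$. So $(*)$ determines $\mu$ on
all these sets, by induction on $|Q|$. This settles the case where $P$ contains
all primes.

In general, Artin's induction theorem writes $1$ as a rational combination of the
characters $\Ind_H^G1$ with $H$ cyclic. The extra condition then reduces us to
covers with cyclic group $G$. Every $\rho\colon\Gamma\to G$ now has image in the
$P$-part of $G$. So $X(V,C)$ is also defined by the quotient cover whose group is
that $P$-part, and the first case applies.
\end{proof}

\subsection{Arbitrary Galois groups}

\begin{proof}[Proof of Theorem~\ref{thm:all}(2)]
Let $\mu$ be a motivic map with values in $R$, extended to $\cK$. For each $x$,
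the set of $\varphi$ with $\chi_\varphi(x)=\mu(x)$ in $R$ is closed in the compact
space $\Hom(\Gamma,\Zh)$. So it suffices to find one $\varphi$ which works for
finitely many given classes $x_i=[V_i,\kappa_i]$.

Let $N$ be a multiple of the exponents of the groups of these covers. Choose $\cO$
with $\mu(e_\cO)\ne0$, and choose $\varphi$ whose reduction lies in $\cO$. As $R$
is a domain, Lemma~\ref{lem:main} shows that $\mu$ and $\chi_\varphi$ agree on all
classes given by symmetric weights for groups of exponent dividing $N$.

For $u\in(\Z/N)^\times$, put $\kappa_i^u(\rho)=\kappa_i(\rho^u)$ if $\rho$ has
cyclic image, and $\kappa_i^u(\rho)=0$ otherwise. Write
$x_{i,u}=[V_i,\kappa_i^u]$. The weight $\kappa_i-\kappa_i^1$ is symmetric and
vanishes on every $g^\varphi$, so $\mu(x_{i,1})=\mu(x_i)$. Consider the polynomial
\[
\Delta=\prod_{u\in(\Z/N)^\times}\Bigl(t-\sum_it_i\,x_{i,u}\Bigr)
\]
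in variables $t$ and $t_i$. Its expansion is invariant under translation of the
index $u$. So its coefficients are rational combinations of sums
$\sum_ux_{i_1,uu_1}\cdots x_{i_r,uu_r}$. Such a sum is the class of a symmetric
weight for the product of the covers $V_{i_1},\dots,V_{i_r}$. Hence
$\mu(\Delta)=\chi_\varphi(\Delta)$. The left hand side vanishes at
$t=\sum t_i\mu(x_i)$, and so does one factor on the right. For the corresponding
$u$, lifted to $\Zh^\times$, we get
$\mu(x_i)=\chi_\varphi(x_{i,u})=\chi_{u\varphi}(x_i)$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(3)]
One direction is contained in part (1). For the other, let
$\mu\colon\KO(T)\to\cR$ be a normalized motivic map. Fix an embedding
$\Qb\subset\tilde k$. The Hodge polynomial is a homomorphism
$e\colon\bar\cM\to\Qb(t_1,t_2)$ which sends $\LL$ to $t_1t_2$ and $\cM$ into
$\Q(t_1,t_2)$. By part (2), $e\circ\mu=e\circ\chi_\varphi$ for some $\varphi$.
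Condition $(*)$ for the covers $U_p$ forces $\varphi(\Gamma)=\Z_P$.

We show that $\varphi$ is rational. Let $N>1$ have all its prime factors in $P$,
and let $\psi\colon\Gamma\to\Z/N$ be the reduction of $\varphi$, which is onto.
Let $C$ be the $\Aut(\Gamma)$-orbit of $\psi$, and put
$\Sigma=\{g\in\Z/N\mid g\psi\in C\}$. This is a subset of $(\Z/N)^\times$
containing $1$. As $\Aut(\Gamma)$ is compact, it suffices to prove that
$\Sigma=(\Z/N)^\times$ for every $N$.

Let $\Z/N$ act on the Fermat curve $x^N+y^N=z^N$ by multiplying $y$ by $N$-th
roots of unity. Remove the $N$ fixed points to obtain a free action on a curve
$V$. For $g\in\Z/N$, let $\tau_g\in\Qb[t_1,t_2]$ be the Hodge polynomial of $V$ with
dimensions replaced by traces of $g^{-1}$. By the holomorphic Lefschetz formula,
for $g\ne0$ the coefficient of $\tau_g$ belonging to $H^{0,1}$ is
$N/(1-\zeta^g)-1$, where $\zeta$ is a fixed primitive $N$-th root of unity. For the
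diagonal action on $V^r$, Lemma~\ref{lem:mot}(1) and the K\"unneth formula give
\[
e\bigl(\chi_\varphi(X(V^r,C))\bigr)=\frac1N\sum_{g\in\Sigma}\tau_g^{\,r}.
\]
These power sums have rational coefficients for all $r\ge1$. By Newton's
identities, the set $\{\tau_g\mid g\in\Sigma\}$ is stable under $\Gal(\Q)$. Then so
is $\{\zeta^g\mid g\in\Sigma\}$, and hence $\Sigma=(\Z/N)^\times$.
\end{proof}

\section{Open problems}\label{sect:open}

\subsection{Removing the localization}

If $\Gamma$ has the embedding property, two normalized motivic maps to $\cR$
differ, on each definable set, by an element killed by a product of classes
$\LL^d-1$. We do not know whether $\cR$ has non-zero elements of this kind, nor
whether they could occur as such differences. For Theorem~\ref{thm:ring} some
localization is necessary as soon as $P\neq\emptyset$. Indeed, a non-trivial
element of a finite group acting freely has Lefschetz number zero, so all
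$\chi_\varphi(x)$ have the same Euler characteristic.

\subsection{Unbounded Galois groups}

Lemma~\ref{lem:isog} depends on the smallness of $\Gamma$. Does $(*)$ still
determine at most one motivic map to $\cM$ when $\Gamma$ is, for example, a free
pro-$p$ group of infinite rank?

\subsection{Small base fields}

The necessity in Theorem~\ref{thm:all}(3) was proved with Hodge numbers, using
roots of unity in $k$. Over $\Q$ the Hodge cohomology groups are rational
representations, so this argument gives nothing. Is the criterion valid over
every field of characteristic zero?

\end{document}
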